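# Bounds on the stiffness exponent of the two- and three-dimensional Villain gauge glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the root-mean-square twist current $I_{\rm rms}\sim L^\theta$ of the gauge glass in its Villain form, with equal couplings and uniformly random phases. At every temperature $T>0$ and in every dimension $D$,
$$I_{\rm rms}^2\le \frac{T\,\Upsilon}{1-\Upsilon}\,L^{D-2},$$
where $\Upsilon$ is the helicity modulus of the model without disorder, which stays below 1 uniformly in $L$. In three dimensions this gives $\theta\le 1/2$, where the earlier rigorous arguments give $\theta\le1$. The same exponent bounds the domain-wall free energy, however the twists are optimized. In two dimensions we show that $-1\le\theta\le0$ at $T=0$ and that the spin-glass susceptibility grows at least as $T^{-2}$.

## I. Introduction

The gauge glass, an $XY$ model with quenched random phase shifts, is the standard lattice model of the vortex glass in disordered superconductors. Its low-temperature behavior is governed by the stiffness exponent $\theta$, which describes how the response to a twist of the boundary conditions scales with the size $L$.

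The values of $\theta$ come from numerical work. Katzgraber and Young [1] simulated the twist current at finite temperature and obtained $\theta=-0.39\pm0.03$ for $D=2$ and $\theta=0.27\pm0.01$ for $D=3$. Kosterlitz and Akino [2] found $-0.36$ and $0.31$ from ground states, and Tang and Tong [3] later found about $-0.45$ for $D=2$. The negative values point to $T_c=0$ in two dimensions, against the claim $T_c\approx0.22$ of Refs. [4].

Much less has been proved. Spreading the twist as a spin wave gives $\theta\le D-2$. The Fisher–Huse argument for spin glasses, which can be made rigorous, bounds the domain-wall exponent by $(D-1)/2$ [5]. For $D=3$ both give 1, the exponent of an ordinary superconductor. They therefore do not show that the gauge glass is any softer than a clean system.

The scaling theory of the vortex glass [6] suggests the smaller bound $(D-2)/2$. A twist shifts each of $L^D$ bonds by order $1/L$, and if the bond currents added like independent variables the response would be of order $L^{(D-2)/2}$. The currents are not independent, however, and we know of no published proof.

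Here we prove $\theta\le(D-2)/2$ at every $T>0$ for the Villain form [7] of the model, in which only the phases are random. The key point is that the bond currents, averaged over both disorder and thermal noise, have a uniformly log-concave distribution. We also give two-sided bounds for $D=2$.

The proof combines three known tools: Nishimori's gauge transformation [8], an inequality of Regev and Stephens-Davidowitz for Gaussian sums over lattices [9], and the Brascamp–Lieb inequality [10]. Letwin, Reis and Rothvoss [11] have used a closely related construction in lattice geometry, to obtain strongly log-concave densities that are uniform modulo a lattice. What is new here is the identification of such a density with the quenched distribution of currents, and the resulting bounds on the stiffness.

Section II defines the model and derives a sum rule. Section III proves the main inequality. Sections IV and V apply the results in two and three dimensions, and Sec. VI states what remains open.

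## II. Model, Observables and Sum Rule

Take a periodic hypercubic lattice with $N=L^D$ sites, $L\ge3$, and $M=DN$ oriented bonds $e=(i,j)$. Fields on bonds are vectors in $\mathbb R^M$ with the Euclidean product. Write $(d\phi)_e=\phi_i-\phi_j$. The Hamiltonian is
$$
{\cal H}=\tfrac12\sum_e x_e^2,\qquad x=A-d\phi-2\pi m. \tag{1}
$$
The angles $\phi_i$ and the integers $m_e$ are thermal variables. The $A_e$ are quenched, independent and uniform on $[0,2\pi)$. Summing over $m_e$ gives the periodic Villain interaction, which replaces the cosine of Ref. [1].

With $\beta=1/T$, define
$$
Z(A)=\int\prod_i\frac{d\phi_i}{2\pi}\sum_m e^{-\beta{\cal H}},\qquad F=-T\ln Z .
$$
Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]_{\rm av}$. For $T>0$ the function $Z$ is smooth and positive. It satisfies
$$
Z(A)=Z(-A)=Z(A-d\psi-2\pi k) \tag{2}
$$
for all real site fields $\psi$ and integer bond fields $k$.

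Let $P$ be the orthogonal projector onto the complement of the gradients $d\phi$. Its entries are rational, so $\Lambda=2\pi P\mathbb Z^M$ is a lattice in the range of $P$. The fields $d\phi+2\pi m$ form a group, the direct sum of $\Lambda$ and the space of gradients. The integral and sum in $Z$ define an invariant measure on this group. Integrating over the gradients gives the vortex representation
$$
Z(A)=c\,\rho(PA),\qquad \rho(y)=\sum_{\lambda\in\Lambda}e^{-\beta|y-\lambda|^2/2}, \tag{3}
$$
with $c$ independent of $A$. At $T=0$ we take $F=\frac12\min_{\lambda\in\Lambda}|PA-\lambda|^2$.

For $T>0$ the gradient and Hessian of $F$ with respect to $A$ are
$$
j=\langle x\rangle,\qquad K(A)=\mathbb 1-\beta\,C(A), \tag{4}
$$
where $C(A)$ is the thermal covariance matrix of $x$. Since $F$ is periodic in every $A_e$, we have $[K]_{\rm av}=0$. This gives the sum rule
$$
[C]_{\rm av}=T\,\mathbb 1. \tag{5}
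$$
Consequently, for every fixed bond field $b$,
$$
[\langle(b\cdot x)^2\rangle]_{\rm av}=[(b\cdot j)^2]_{\rm av}+T|b|^2. \tag{6}
$$

A twist $\Theta$ along the first axis replaces $A$ by $A+\Theta a$. Here $a_e=1/L$ on the bonds along that axis and $a_e=0$ otherwise, so that $|a|^2=L^{D-2}$. By Eq. (2), $F(\Theta)\equiv F(A+\Theta a)$ has period $2\pi$. The observables are
$$
I=F'(0)=a\cdot j,\qquad I_{\rm rms}=[I^2]_{\rm av}^{1/2},\qquad
\Delta F=\max_\Theta F-\min_\Theta F .
$$
As in Ref. [1], $\theta$ is defined by $I_{\rm rms}\sim L^\theta$ in the low-temperature phase, or at $T=0$ if there is no such phase. Our inequalities hold at finite $L$ and do not assume that this power law exists.

Reference [1] assumes that $I_{\rm rms}$ and the domain-wall free energy have the same exponent. The following elementary lemma gives part of that statement, along with the spin-wave bound.

**Lemma 1.** For all $T\ge0$,
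$$
|I|\le\pi L^{D-2},\qquad L^{2-D}I_{\rm rms}^2\le[\Delta F]_{\rm av}\le\pi I_{\rm rms}. \tag{7}
$$

*Proof.* Put $\kappa=L^{D-2}$. For $T>0$, Eq. (4) gives $F''\le\kappa$. At $T=0$ the same holds in the sense of distributions, because $F(\Theta)$ is a minimum of parabolas of curvature $\kappa$.

Thus $F'(t)\le F'(0)+\kappa t$ for $t>0$. Integrating over a period gives $F'(0)\ge-\pi\kappa$. Negative $t$ gives the opposite bound.

Next, over one period,
$$
\int F'^2=\int(\max F-F)\,F''\le2\pi\kappa\,\Delta F,\qquad 2\Delta F\le\int|F'| .
$$
Average both inequalities over the disorder. Since $A+\Theta a$ is uniform modulo $2\pi$, we have $[F'(\Theta)^2]_{\rm av}=I_{\rm rms}^2$ for every $\Theta$, and Eq. (7) follows. ∎

This lemma uses only $F''\le\kappa$ and the uniformity of the phases, so it also holds for the cosine model.

## III. Convexity of the Averaged Distribution

Throughout this section $T>0$. We first find the distribution of $x$ after both averages.

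**Lemma 2.** For every function $f\ge0$,
$$
[\langle f(x)\rangle]_{\rm av}=\int_{\mathbb R^M}f(x)\,e^{-U(x)}\frac{d^Mx}{(2\pi)^M},
\qquad U(x)=\frac\beta2|x|^2+\ln Z(x). \tag{8}
$$
The function $U$ is even, and its Hessian at $x$ is $\beta^2C(x)$.

*Proof.* The left side equals
$$
\int_{[0,2\pi)^M}\frac{d^MA}{(2\pi)^M}\int\prod_i\frac{d\phi_i}{2\pi}\sum_m\frac{f(x)\,e^{-\beta|x|^2/2}}{Z(A)} .
$$
By Eq. (2) we may replace $Z(A)$ by $Z(x)$. At fixed $\phi$, the map $(A,m)\mapsto x$ covers $\mathbb R^M$ exactly once, with unit Jacobian. The result no longer depends on $\phi$, and the integral over $\phi$ gives 1.

Evenness follows from Eq. (2). By Eq. (4) the Hessian of $U$ is $\beta\mathbb 1-\beta K(x)=\beta^2C(x)$. ∎

So $U$ is convex, and its curvature is the thermal covariance in a sample whose phases are $x$. We need a lower bound on that covariance for every sample. Set
$$
B(T)=\frac{T^2}{8\pi^2}\left(e^{2\pi^2/T}+2\right). \tag{9}
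$$

**Lemma 3.** As quadratic forms, for every $A$,
$$
C(A)\ge C(0)\ge \frac{T^2}{B}\,\mathbb 1 . \tag{10}
$$

*Proof.* The first inequality is that of Ref. [9], whose short argument we include. For any lattice $\Lambda$ and any class $\gamma\in\Lambda/2\Lambda$, let
$$
\vartheta_\gamma(z)=\sum_{\lambda\in\gamma}e^{-\beta|z-\lambda|^2/4}.
$$
As $(\lambda,\lambda')$ runs over $\Lambda^2$, the pair $(\lambda+\lambda',\lambda-\lambda')$ runs once over all pairs of lattice vectors lying in a common class. The parallelogram law therefore gives
$$
\rho(y)\rho(z)=\sum_\gamma\vartheta_\gamma(y+z)\,\vartheta_\gamma(y-z).
$$
In particular $\sum_\gamma\vartheta_\gamma(y)^2=\rho(y)\rho(0)$. The Cauchy–Schwarz inequality then yields
$$
\rho(y)^2\rho(z)^2\le\rho(0)^2\,\rho(y+z)\,\rho(y-z).
$$
Take logarithms and expand to second order in $z$, using that $\rho$ is even. This shows that the Hessian of $\ln\rho$ at $y$ is at least its Hessian at $0$. By Eqs. (3) and (4), $C(A)\ge C(0)$.

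For the second inequality, condition on the angles $\phi$. The $x_e$ are then independent, and each is a discrete Gaussian variable on a translate of $2\pi\mathbb Z$. Apply the inequality just proved to the lattice $2\pi\mathbb Z$. It shows that each conditional variance is at least that of the centered case,
$$
v=4\pi^2\,\frac{\sum_k k^2q^{k^2}}{\sum_k q^{k^2}},\qquad q=e^{-2\pi^2\beta}.
$$
With $r=\sum_{k\ne0}q^{k^2}\ge2q$, we have
$$
v\ge\frac{4\pi^2r}{1+r}\ge\frac{8\pi^2q}{1+2q}=\frac{T^2}{B}.
$$
A variance is at least the mean of the conditional variances, so $b\cdot C(0)\,b\ge v|b|^2$ for every $b$. ∎

Let $K_0=K(0)$ be the Hessian of the free energy without disorder. The helicity modulus of that model, at the same $L$ and $T$, is $\Upsilon=a\cdot K_0a/|a|^2$. Lemma 3 gives $1-\Upsilon\ge T/B$, uniformly in $L$.

**Theorem 1.** For every $T>0$, every $D$ and $L$, and every fixed bond field $b$,
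$$
[(b\cdot j)^2]_{\rm av}\le T\;b\cdot K_0(\mathbb 1-K_0)^{-1}b\le B|b|^2, \tag{11}
$$
$$
[e^{\,b\cdot j}]_{\rm av}\le e^{B|b|^2/2}. \tag{12}
$$
In particular,
$$
I_{\rm rms}^2\le\frac{T\,\Upsilon}{1-\Upsilon}\,L^{D-2}\le B\,L^{D-2}. \tag{13}
$$

*Proof.* We use the Brascamp–Lieb inequality [10]. It states that, for a probability density proportional to $e^{-V}$ with $V$ smooth and with positive definite Hessian $V''$, the variance of $f$ is at most the mean of $\nabla f\cdot(V'')^{-1}\nabla f$.

By Lemmas 2 and 3, at every point $x$,
$$
(U'')^{-1}\le T^2C(0)^{-1}=T(\mathbb 1-K_0)^{-1}\le B\,\mathbb 1. \tag{14}
$$
Take $f=b\cdot x$, which has mean zero because $U$ is even. Then
$$
[\langle(b\cdot x)^2\rangle]_{\rm av}\le T\;b\cdot(\mathbb 1-K_0)^{-1}b .
$$
Subtracting $T|b|^2$ and using Eq. (6) gives Eq. (11).

Next let $g(s)=\ln[\langle e^{s\,b\cdot x}\rangle]_{\rm av}$. It is finite because $Z$ is bounded away from zero, and $g(0)=g'(0)=0$. The second derivative $g''(s)$ is the variance of $b\cdot x$ for the potential $U-s\,b\cdot x$, which has the same Hessian as $U$. Hence $g''\le B|b|^2$ and $g(1)\le B|b|^2/2$. Jensen's inequality, $e^{b\cdot j}\le\langle e^{b\cdot x}\rangle$, now gives Eq. (12).

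Finally, $K_0$ commutes with translations, so $K_0a$ is a uniform field. Reflecting any axis other than the first preserves $a$ and $K_0$ but reverses a uniform field along that axis. Hence $K_0a=\Upsilon a$, and Eq. (11) with $b=a$ is Eq. (13). ∎

Equation (11) makes precise the heuristic argument of Sec. I. At every wavelength, the correlations between quenched currents can increase the variance of their sum by at most a fixed factor.

## IV. Results for $D=2$

In two dimensions Eq. (7) reads $I_{\rm rms}^2\le[\Delta F]_{\rm av}\le\pi I_{\rm rms}$. The current therefore vanishes with increasing $L$ if and only if the domain-wall free energy does. If both follow power laws, the domain-wall exponent lies between $2\theta$ and $\theta$. By Eq. (13), both quantities vanish at any temperature where the helicity modulus of the clean model tends to zero.

The next result bounds the low-temperature behavior from the other side. The spin-glass susceptibility is $\chi_{\rm SG}=\sum_jG_{ij}$, where
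$$
G_{ij}=\big[\,|\langle e^{i(\phi_i-\phi_j)}\rangle|^2\,\big]_{\rm av}.
$$

**Theorem 2.** Let $D=2$.

(a) At $T=0$,
$$
\frac{\pi}{\sqrt3\,L}\le I_{\rm rms}\le\pi. \tag{15}
$$

(b) At $T=0$ the current has an even, log-concave density $p$, with $1/\sqrt{12}\le p(0)I_{\rm rms}\le1/\sqrt2$. The median of $|I|$ lies between $I_{\rm rms}/\sqrt8$ and $\sqrt2\,I_{\rm rms}$.

(c) For $T>0$ we have $G_{ij}\ge1-Tr_{ij}$, where $r_{ij}$ is the graph distance. If $L>1/T$, then
$$
\chi_{\rm SG}\ge\frac1{8T^2}. \tag{16}
$$

*Proof.* (a) The upper bound is in Lemma 1. At $T=0$ the minimizing field $x$ is almost surely unique, and $LI$ is the sum of the $x_e$ over the bonds along the first axis. The gradient terms cancel in this sum, so $LI\equiv\sum A_e$ modulo $2\pi$. The right side is uniform modulo $2\pi$, and its mean square distance from $2\pi\mathbb Z$ is $\pi^2/3$. Hence $L^2I_{\rm rms}^2\ge\pi^2/3$. (The same argument appears, for general lattices, in Ref. [12].)

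(b) The map $A\mapsto PA$ is a continuous homomorphism from the torus of phases onto the range of $P$ modulo $\Lambda$. It therefore preserves the uniform measure. The minimizer $x$ is $PA$ minus the nearest point of $\Lambda$, so it is uniform on the Voronoi cell of $\Lambda$.

That cell is convex and symmetric. By the Brunn–Minkowski theorem, $I=a\cdot x$ has an even log-concave density. The bounds on $p(0)$ are Hensley's inequality for such densities [13]. Since $p\le p(0)$, the probability that $|I|\le\epsilon I_{\rm rms}$ is at most $\sqrt2\,\epsilon$. Together with Chebyshev's inequality, this locates the median.

(c) Let $b$ be the signed indicator of a shortest path from $i$ to $j$. Then $|b|^2=r_{ij}$ and $b\cdot x\equiv b\cdot A-(\phi_i-\phi_j)$ modulo $2\pi$. For two replicas $x,x'$ with the same disorder,
$$
|\langle e^{i(\phi_i-\phi_j)}\rangle|^2=\langle\cos b\cdot(x-x')\rangle\ge1-b\cdot C(A)\,b .
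$$
Averaging and using Eq. (5) gives the bound on $G_{ij}$.

Put $R=\lfloor1/(2T)\rfloor$. If $L>1/T$, there are $2R^2+2R+1\ge(R+1)^2>1/(4T^2)$ distinct sites within distance $R$ of $i$. Each contributes at least $1/2$ to $\chi_{\rm SG}$, and all other terms are nonnegative. ∎

Part (a) gives $-1\le\theta\le0$. Part (b) shows that the root-mean-square current is not dominated by rare samples: the typical current has the same exponent. Part (c) shows that the susceptibility does diverge as $T\to0$. In the scaling form used in Ref. [1], $\chi_{\rm SG}\sim T^{-2\nu}$ with $T_c=0$ and $\eta=0$, it gives $\nu\ge1$, in agreement with $\theta=-1/\nu\ge-1$.

## V. Results for $D=3$

Above two dimensions Theorem 1 lowers the exponent of the spin-wave bound. We state the consequences for general $D$.

Let $W$ be the difference between the largest and smallest free energy over all simultaneous twists $\boldsymbol\Theta\in[0,2\pi]^D$ of the $D$ boundaries. It dominates every domain-wall free energy defined by comparing two twists, including twists chosen separately for each sample.

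**Theorem 3.** Let $T>0$ and $\sigma_L^2=B(T)L^{D-2}$. Then
$$
I_{\rm rms}\le\sigma_L,\qquad {\rm Prob}(|I|\ge t)\le2e^{-t^2/2\sigma_L^2},\qquad [W]_{\rm av}\le c_D\,\sigma_L, \tag{17}
$$
where $c_D$ depends only on $D$. Moreover, for every fixed bond field $b$ and every real $s$,
$$
\big[e^{\,s(F(A+b)-F(A))}\big]_{\rm av}\le e^{s^2B|b|^2/2}. \tag{18}
$$

*Proof.* The first bound is Eq. (13). The tail bound follows from Eq. (12) with $b=\pm t\,a/\sigma_L^2$ and Markov's inequality.

For Eq. (18), write
$$
F(A+b)-F(A)=\int_0^1b\cdot j(A+ub)\,du .
$$
Apply Jensen's inequality to the integral over $u$. Then apply Eq. (12) at each $u$, which is allowed because $A+ub$ is uniform modulo $2\pi$.

The twist fields along different axes are orthogonal, and each has squared norm $L^{D-2}$. So Eq. (18) shows that $F(\boldsymbol\Theta)-F(\boldsymbol\Theta')$ is sub-Gaussian with variance parameter $\sigma_L^2|\boldsymbol\Theta-\boldsymbol\Theta'|^2$. For a continuous process with such increments, Dudley's inequality [14] bounds the expected oscillation by a universal constant times
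$$
\sigma_L\int_0^\infty\sqrt{\ln{\cal N}(\epsilon)}\,d\epsilon .
$$
Here ${\cal N}(\epsilon)$ is the number of balls of radius $\epsilon$ needed to cover $[0,2\pi]^D$. The integral is finite and depends only on $D$. ∎

In three dimensions we conclude that, at every $T>0$,
$$
\theta\le\tfrac12. \tag{19}
$$
This holds whether $\theta$ is defined by the current or by a finite twist. It is thus independent of the assumption that the two definitions agree, and of the choice of boundary twist, on which the ground-state studies reviewed in Ref. [1] differed. The estimates $0.27$ and $0.31$ satisfy it.

Equation (19) separates the gauge glass from an ordinary superconductor, for which $W$ is of order $L$. Here $[W]_{\rm av}/L=O(L^{-1/2})$.

The result also bears on whether the vortex glass has a superfluid density, a question studied numerically in Ref. [15]. The helicity modulus of a sample, averaged over a twist interval of length $\Theta$, is $(F'(\Theta)-F'(0))/(\Theta L)$. Its root-mean-square value is at most
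$$
\frac{2\sqrt B}{\Theta\sqrt L}.
$$
Any stiffness of order one in individual samples must therefore average out over twist intervals much longer than $L^{-1/2}$.

The constant $B(T)$ is very large at low temperature, so Eq. (17) constrains the exponent and says little about the amplitudes at simulated sizes. The temperature may nevertheless decrease slowly with $L$. By Eq. (9), $I_{\rm rms}\le L^{1/2+o(1)}$ whenever $T$ is bounded and $T\ln L\to\infty$.

## VI. Conclusions

For the Villain gauge glass we have proved $\theta\le(D-2)/2$ at every positive temperature, through an explicit comparison with the helicity modulus of the clean model. In three dimensions this halves the rigorous upper bound, from 1 to $1/2$, and covers every definition of the exponent by boundary twists. In two dimensions we have shown that $-1\le\theta\le0$ at $T=0$, that typical and root-mean-square currents scale alike there, and that $\chi_{\rm SG}$ grows at least as $T^{-2}$.

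These results have three limitations.

1. They are bounds. They do not determine $\theta$, and they prove neither $T_c=0$ for $D=2$ nor $\theta>0$ for $D=3$.
2. The three-dimensional bound is not proved at exactly $T=0$, because the convexity in Lemma 3 comes from thermal phase slips.
3. Apart from Lemma 1, the proofs use the Villain interaction. The cosine model simulated in Ref. [1] is expected to have the same exponents, but its averaged distribution lacks the convexity of Lemma 2, and Eq. (19) remains unproved for it.

## References

[1] H. G. Katzgraber and A. P. Young, Phys. Rev. B **66**, 224507 (2002); cond-mat/0205206.

[2] J. M. Kosterlitz and N. Akino, Phys. Rev. Lett. **81**, 4672 (1998); cond-mat/9806346.

[3] L.-H. Tang and P. Tong, Phys. Rev. Lett. **94**, 207204 (2005); cond-mat/0412415.

[4] M. Y. Choi and S. Y. Park, Phys. Rev. B **60**, 4070 (1999); B. J. Kim, Phys. Rev. B **62**, 644 (2000).

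[5] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988). The rigorous version is reviewed by D. L. Stein, arXiv:1406.0816.

[6] D. S. Fisher, M. P. A. Fisher, and D. A. Huse, Phys. Rev. B **43**, 130 (1991).

[7] J. Villain, J. Phys. (Paris) **36**, 581 (1975).

[8] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[9] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017); arXiv:1502.04796.

[10] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.

[11] B. Letwin, V. Reis, and T. Rothvoss, *Strongly log-concave measures and lattices*, arXiv:2610.29238.

[12] E. Milman, *Spectral and isoperimetric bounds on flat tori*, arXiv:2608.13052, Lemma 1.1.

[13] D. Hensley, Proc. Amer. Math. Soc. **79**, 619 (1980).

[14] R. M. Dudley, J. Funct. Anal. **1**, 290 (1967). For the sub-Gaussian form see R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Sec. 8.1.

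[15] H. G. Katzgraber, D. Würtz, and G. Blatter, Phys. Rev. B **75**, 214511 (2007); cond-mat/0612511.
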